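\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[A non-stable thin-tall $C^*$-algebra]{A short construction of a non-stable thin-tall $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghasemi and Koszmider found a nonstable $C^*$-subalgebra of $\B(\ell_2)$ whose proper ideals are separable, stable and AF, and form a continuous chain of length $\omega_1$ with consecutive quotients $\K(\ell_2)$. Their proof rests on a special Luzin almost disjoint family. We give a short proof, also in ZFC, which uses no such family. We iterate the operation of unitizing and tensoring with $\K(\ell_2)$, and at each limit stage we adjust one isomorphism by a unitary multiplier. Nonstability then follows from the fact that countably many uncountable subsets of $\omega_1$ have a common limit point.
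\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}[\cite{GK}]\label{series}
An elementary essential composition series of length $\beta$ for a $C^*$-algebra $\A$ is an increasing sequence $(\I_\alpha)_{\alpha\leq\beta}$ of ideals such that
\begin{enumerate}[(a)]
\item it starts at $\I_0=\{0\}$ and ends at $\I_\beta=\A$,
\item it is continuous, that is, $\bigcup_{\alpha<\lambda}\I_\alpha$ is dense in $\I_\lambda$ whenever $\lambda\leq\beta$ is a limit ordinal,
\item for $\alpha<\beta$ the ideal $\I_{\alpha+1}/\I_\alpha$ is essential in $\A/\I_\alpha$,
\item for $\alpha<\beta$ we have $\I_{\alpha+1}/\I_\alpha\cong\K(\ell_2)$.
\end{enumerate}
\end{definition}

\begin{definition}
Stability of a $C^*$-algebra $\A$ means that $\A\cong\A\otimes\K(\ell_2)$.
\end{definition}

We give a new proof of the following result of Ghasemi and Koszmider. Its first sentence is Theorem 1.3 of \cite{GK}, and the second lists further properties of their example.

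\begin{theorem}\label{main}
Some nonstable $C^*$-algebra $\A\subseteq\B(\ell_2)$ has an elementary essential composition series $(\I_\alpha)_{\alpha\leq\omega_1}$. Moreover, the $\I_\alpha$ for $\alpha<\omega_1$ are separable stable AF-algebras, and $\A$ has no other proper ideals.
\end{theorem}
\begin{proof}
The algebra is built in Theorem \ref{construction}, and Theorem \ref{nonstable} shows that it is not stable.
\end{proof}

The consequences drawn in \cite{GK} apply to our algebra as well. It has no maximal stable ideal (cf.\ Question 6.5 of \cite{R}). The algebras $\A$ and $\A\otimes\K(\ell_2)$ are not isomorphic, although their composition series have isomorphic terms at every countable ordinal. Also, $\A$ has density $\omega_1$ and each of its finite subsets lies in a separable AF-ideal, so $\A$ is AF by a theorem of Farah and Katsura \cite{FK}.

The proof of Theorem \ref{main} uses the following classical facts. The last three are textbook material (see \cite{Bl, D}).
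\begin{enumerate}
\item The inductive limit of a sequence of separable stable $C^*$-algebras is stable (Hjelmborg and R\o rdam, Corollary 4.1 of \cite{HR}).
\item The class of separable AF-algebras is closed under countable inductive limits (Bratteli \cite{Br}), unitization and tensoring with $\K(\ell_2)$. Each of its members has an increasing sequence of projections as an approximate unit.
\item Every ideal of $\D\otimes\K(\ell_2)$ equals $\J\otimes\K(\ell_2)$ for an ideal $\J$ of $\D$, and the quotient is $(\D/\J)\otimes\K(\ell_2)$. In particular, a stable algebra has no nonzero unital quotient.
\item If a chain of $C^*$-subalgebras $\A_i$ has dense union in $\A$, then $\bigcup_i(\J\cap\A_i)$ is dense in $\J$ for every ideal $\J$ of $\A$.
\end{enumerate}

Let us compare the proof with earlier work. An algebra with a series as in Theorem \ref{main} is a scattered $C^*$-algebra which is thin-tall and fully noncommutative in the terminology of \cite{cb}. Such algebras were first obtained in Section 7 of that paper, as analogues of the thin-tall spaces of Juh\'asz and Weiss \cite{JW}. The method there is to identify $\I_\beta$ with $\I_\beta\otimes\K(\ell_2)$, to put $\I_{\beta+1}=\widetilde{\I_\beta}\otimes\K(\ell_2)$, and to use (1) at limit stages. We use the same recursion. The description of the ideals is also known (Lemma 6.2 of \cite{cb}), and we include a direct proof.

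The difficulty is to make the result nonstable. In \cite{GK} this is done by adapting an idea of Simon and Weese \cite{SW}. A Luzin family with additional properties, constructed in \cite{GHK} from a Todorcevic-type colouring of pairs of countable ordinals, is turned into an uncountable system of almost orthogonal copies of $\K(\ell_2)$. This system is then incorporated into the recursion. That approach also shows that the algebra of \cite{GK} has no two orthogonal nonseparable subalgebras, which we do not claim for ours.

The new point here is that nothing has to be added to the recursion of \cite{cb}. It suffices to choose the identification of $\I_\lambda$ with $\I_\lambda\otimes\K(\ell_2)$ suitably at limit ordinals $\lambda$. We do this so that the image of one projection of $\I_{\lambda+1}$, in the irreducible representation attached to level $\alpha$, tends strongly to the identity as $\alpha$ increases to $\lambda$. The argument that this excludes stability is modelled on the classical proof that continuous real functions on $\omega_1$ are eventually constant.

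Section 2 introduces this convergence condition, which we call tightness. Section 3 contains the construction, and Section 4 the proof of nonstability.

Ideals are closed and two-sided, limit ordinals are nonzero, and $0\in\N$. From now on $\K$ stands for $\K(\ell_2)$. We write $(e_i)_{i\in\N}$ for the standard basis of $\ell_2$ and $Q_k$ for the projection onto the span of $\{e_i:i<k\}$. The multiplier algebra of $\A$ is $\M(\A)$, and $\widetilde\A$ is $\A$ with a new unit adjoined, so that $\widetilde{\{0\}}=\C$. A nondegenerate representation of an ideal extends uniquely to the whole algebra, and we denote all such extensions, including those to multiplier algebras, by the same symbol. Isomorphisms are likewise extended to multiplier algebras.

\section{Tight sequences of representations}

\begin{definition}\label{tight}
Let $\beta\leq\omega_1$. A sequence $(\pi_\alpha)_{\alpha<\beta}$ of nondegenerate representations of a $C^*$-algebra $\A$ on $\ell_2$ is tight if for every limit ordinal $\lambda<\beta$ there is $E_\lambda\in\A$ such that
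$$\lim_{\alpha\nearrow\lambda}\|x-\pi_\alpha(E_\lambda)x\|=0\qquad\text{for all }x\in\ell_2.$$
\end{definition}

Suppose that $\A=\D\otimes\K$ has such a sequence. The projections
$$R_k=1\otimes(1-Q_k)\in\M(\A)$$
satisfy $\|R_kA\|\to0$ for every $A\in\A$. Splitting a unit vector $x$ into $\pi_\alpha(E_\lambda)x$ and the remainder, we get
\begin{equation}\label{key}
\|\pi_\alpha(R_k)x\|\leq\|R_kE_\lambda\|+\|x-\pi_\alpha(E_\lambda)x\|.
\end{equation}
All our uses of tightness go through this inequality. The first is a version of Dini's theorem.

\begin{lemma}\label{uniform}
Suppose that $(\pi_\alpha)_{\alpha<\beta}$ is a tight sequence for $\A=\D\otimes\K$. Then for every $\gamma<\beta$ and every unit vector $x\in\ell_2$,
$$\lim_{k\to\infty}\ \sup_{\alpha<\gamma}\|\pi_\alpha(R_k)x\|=0.$$
\end{lemma}
\begin{proof}
We use induction on $\gamma$, the case $\gamma=0$ being vacuous. For a single $\alpha$ we have $\pi_\alpha(R_k)x\to0$ by nondegeneracy, which gives the successor step. If $\gamma$ is a limit ordinal and $\varepsilon>0$, take $\delta<\gamma$ such that $\|x-\pi_\alpha(E_\gamma)x\|<\varepsilon$ for $\delta\leq\alpha<\gamma$. For all large $k$, \eqref{key} bounds $\|\pi_\alpha(R_k)x\|$ by $2\varepsilon$ for all these $\alpha$. The inductive hypothesis takes care of $\alpha<\delta$.
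\end{proof}

\section{Building a composition series with a tight sequence}

The next lemma will allow us to prolong a tight sequence past a limit ordinal.

\begin{lemma}\label{limit-step}
Suppose that $\lambda<\omega_1$ is a limit ordinal, $\I$ is a separable stable AF-algebra, and $(\I_\alpha)_{\alpha<\lambda}$ is an increasing sequence of ideals with dense union in $\I$. Let $(\pi_\alpha)_{\alpha<\lambda}$ be a tight sequence for $\I$ with $\I_\alpha\subseteq\ker\pi_\alpha$ for each $\alpha$. Then there is an isomorphism $\Phi:\I\otimes\K\to\I$ such that the projection $P=\Phi(1\otimes Q_1)\in\M(\I)$ satisfies
$$\lim_{\alpha\nearrow\lambda}\|x-\pi_\alpha(P)x\|=0\qquad\text{for all }x\in\ell_2.$$
\end{lemma}
\begin{proof}
Write $\I=\D\otimes\K$ with $\D\cong\I$, and let $0=u_0\leq u_1\leq\dots$ be an approximate unit of projections in $\D$. By (3) we have $\I_\alpha=\D_\alpha\otimes\K$, where the ideals $\D_\alpha$ have dense union in $\D$. For $\alpha$ large enough the image of $u_n$ in $\D/\D_\alpha$ is a projection of norm less than one, so it is zero. Hence we can choose $\alpha_0<\alpha_1<\dots$ cofinal in $\lambda$ with $u_n\in\D_{\alpha_n}$. Then $(u_n\otimes1)\I\subseteq\I_{\alpha_n}$, and so
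\begin{equation}\label{vanish}
\pi_\alpha(u_n\otimes1)=0\qquad\text{for }\alpha_n\leq\alpha<\lambda.
\end{equation}
By Lemma \ref{uniform} there are integers $k_0\leq k_1\leq\dots$ such that
\begin{equation}\label{small}
\|\pi_\alpha(R_{k_n})e_i\|<2^{-n}\qquad\text{for }\alpha<\alpha_{n+1}\text{ and }i\leq n.
\end{equation}

A unitary from $\ell_2\otimes\ell_2$ onto $\ell_2$ induces an isomorphism $\Psi$ from $\I\otimes\K=\D\otimes\K\otimes\K$ onto $\I=\D\otimes\K$. We have $\Psi(1\otimes Q_1)=1\otimes Q$, where $Q\in\B(\ell_2)$ is a projection of infinite rank. So there are unitaries $V_m\in\B(\ell_2)$ with $V_mQV_m^*\geq Q_{k_m}$. The projections $u_{m+1}-u_m$ are orthogonal and sum strictly to $1$, so
$$V=\sum_{m\in\N}(u_{m+1}-u_m)\otimes V_m$$
converges strictly to a unitary in $\M(\I)$. Put $\Phi(\,\cdot\,)=V\Psi(\,\cdot\,)V^*$. For every $n$,
$$P=\sum_{m\in\N}(u_{m+1}-u_m)\otimes V_mQV_m^*\ \geq\ (1-u_n)\otimes Q_{k_n}.$$
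If $\alpha_n\leq\alpha<\alpha_{n+1}$, this and \eqref{vanish} give the inequality of projections $1-\pi_\alpha(P)\leq\pi_\alpha(R_{k_n})$. By \eqref{small} we get $\|e_i-\pi_\alpha(P)e_i\|<2^{-n}$ for $i\leq n$. Thus the required convergence holds for each $e_i$, and by boundedness for all $x\in\ell_2$.
\end{proof}

\begin{theorem}\label{construction}
There is a $C^*$-algebra $\A\subseteq\B(\ell_2)$ which has a tight sequence $(\pi_\alpha)_{\alpha<\omega_1}$ and an elementary essential composition series $(\I_\alpha)_{\alpha\leq\omega_1}$. The $\I_\alpha$ for $\alpha<\omega_1$ are separable stable AF-algebras, and they are all the proper ideals of $\A$.
\end{theorem}
\begin{proof}
We construct algebras $\I_\beta$ for $\beta\leq\omega_1$ and surjective $*$-homomorphisms $\pi_\alpha:\I_{\alpha+1}\to\K\subseteq\B(\ell_2)$ with kernel $\I_\alpha$, so that for each $\beta$:
\begin{enumerate}[(i)]
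\item $(\I_\alpha)_{\alpha\leq\beta}$ is a continuous increasing sequence of ideals of $\I_\beta$,
\item $\I_\beta$ is separable, stable and AF if $\beta<\omega_1$,
\item the extensions of the $\pi_\alpha$ for $\alpha<\beta$ form a tight sequence for $\I_\beta$.
\end{enumerate}
Start with $\I_0=\{0\}$. At a limit ordinal $\beta$ let $\I_\beta$ be the inductive limit of the earlier algebras. Then (i) is clear and (ii) follows from (1) and (2). Condition (iii) is witnessed by the elements $E_\lambda\in\I_{\lambda+1}$ found at earlier stages.

Given $\I_\beta$ with $\beta<\omega_1$, identify it with $\I_\beta\otimes\K$. If $\beta$ is a limit ordinal, use the isomorphism from Lemma \ref{limit-step}, and otherwise use any isomorphism. Put
$$\I_{\beta+1}=\widetilde{\I_\beta}\otimes\K$$
and let $\pi_\beta$ be the quotient map onto $(\widetilde{\I_\beta}/\I_\beta)\otimes\K=\K$. Condition (i) holds because an ideal of an ideal is an ideal, and (ii) holds by (2). Condition (iii) imposes a new requirement only when $\beta$ is a limit ordinal. In that case $E_\beta=1\otimes Q_1\in\I_{\beta+1}$ acts on $\I_\beta$ as the multiplier $P$ of Lemma \ref{limit-step}. So $\pi_\alpha(E_\beta)=\pi_\alpha(P)$ for $\alpha<\beta$, and the requirement is met. This completes the recursion, and we put $\A=\I_{\omega_1}$.

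Let $\J$ be a proper ideal of $\A$. By continuity there is a largest $\alpha<\omega_1$ with $\I_\alpha\subseteq\J$. We show by induction that $\J\cap\I_\beta=\I_\alpha$ for $\alpha\leq\beta\leq\omega_1$, so that $\J=\I_\alpha$. Limit steps follow from (4). For the successor step, (3) gives $\J\cap\I_{\beta+1}=\J'\otimes\K$ for an ideal $\J'$ of $\widetilde{\I_\beta}$, which is proper since $\beta+1>\alpha$. If $\J'\not\subseteq\I_\beta$, then $\J'+\I_\beta=\widetilde{\I_\beta}$, and the nonzero unital algebra $\widetilde{\I_\beta}/\J'$ is a quotient of the stable algebra $\I_\beta$, contrary to (3). Hence $\J\cap\I_{\beta+1}=\J\cap\I_\beta=\I_\alpha$.

It follows that every nonzero ideal of $\A/\I_\alpha$ contains $\I_{\alpha+1}/\I_\alpha$, which is therefore essential. It also follows that $\pi_0:\A\to\B(\ell_2)$ is faithful, as its kernel does not contain $\I_1$. We identify $\A$ with its image under $\pi_0$.
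\end{proof}

\section{The failure of stability}

\begin{theorem}\label{nonstable}
A $C^*$-algebra $\A$ with a tight sequence $(\pi_\alpha)_{\alpha<\omega_1}$ cannot be stable.
\end{theorem}
\begin{proof}
Suppose that $\A=\D\otimes\K$. Each $R_k$ is the range projection of an isometry in $\M(\A)$, so every projection $\pi_\alpha(R_k)$ is nonzero. As the unit sphere of $\ell_2$ is separable, for each $k$ there is a unit vector $x_k$ for which the set
$$X_k=\{\alpha<\omega_1:\|\pi_\alpha(R_k)x_k\|>1/2\}$$
is uncountable. Choose a strictly increasing sequence of countable ordinals with infinitely many terms in each $X_k$, and let $\lambda<\omega_1$ be its supremum. Fix $k$, take $x=x_k$ in \eqref{key}, and let $\alpha$ increase to $\lambda$ within $X_k$. This gives $\|R_kE_\lambda\|\geq1/2$. Since $k$ was arbitrary, we have contradicted $\|R_kE_\lambda\|\to0$.
\end{proof}

\end{document}
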